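\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title[Finiteness of Libration Points]{Finiteness of Libration Points for Point Masses in Quadratic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
The libration points of the restricted $(n+1)$-body problem are the critical points of the sum of the Newtonian potential of $n$ point masses and a centrifugal term. For general $n$ their number is known to be finite when the parameters are generic. We prove that it is finite for all positive masses and all positions of $n\geq 2$ primaries. More generally, we consider positive point masses in $\R^3$ together with an arbitrary quadratic potential. We show that there are finitely many equilibria unless the masses lie on an axis of rotational symmetry of the quadratic potential, and we give an explicit bound. The result holds for all rational power laws whose force is singular at the masses. For this class of forces it fails in dimension four.
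\end{abstract}
\maketitle

\section{Introduction}

A libration point is a position at which a particle of negligible mass can stay at rest relative to a uniformly rotating system of attracting bodies. Two bodies in circular motion have five such points, found by Euler and Lagrange. For more bodies even the finiteness of this set is a delicate matter, since one has to exclude special masses and positions for which the equilibria fill a curve. This is the restricted counterpart of the finiteness problem for central configurations \cite{HM,AK}.

We consider distinct points $a_1,\dots,a_n\in\R^d$, masses $m_1,\dots,m_n>0$, and the potential
\begin{equation}\label{eq:V}
V(x)=\sum_{i=1}^n\frac{m_i}{|x-a_i|}+q(x),\qquad q(x)=\tfrac12\, x\cdot Ax+b\cdot x,
\end{equation}
where $A$ is a real symmetric matrix and $b\in\R^d$. The planar restricted $(n+1)$-body problem is the case $d=2$, $q=\frac{\omega^2}{2}|x|^2$. For $d=3$, the choice $q=\frac{\omega^2}{2}(x_1^2+x_2^2)$ describes a spinning body modeled by point masses. Other choices of $q$ describe tidal fields, as in Hill's problem, and charges in a harmonic trap or a uniform field.

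For three primaries at the vertices of an equilateral triangle, finiteness was proved by Kulevich, Roberts and Smith \cite{KRS}, and Barros and Leandro \cite{BL} showed that the number of libration points is $8$, $9$ or $10$. For arbitrary $n$, Arustamyan, Cox, Lundberg, Perry and Rosen \cite{ACLPR} proved finiteness in the planar problem for \emph{generic} parameters, with a bound exponential in $n$. The case $q=0$ is a question of Morse and Cairns \cite{MC}, recently settled for all positive masses by Enciso and Peralta-Salas \cite{EPS}.

In this work we remove the genericity assumption of \cite{ACLPR}, and we decide the finiteness question for every quadratic potential in three-space. We prove the following (Theorem~\ref{thm:main} and Corollaries~\ref{cor:planar} and~\ref{cor:space}).
\begin{itemize}
\item For all $n\geq2$, all positive masses and all positions of the primaries, the planar restricted problem has at most $2^n(9n^2-3n+1)$ libration points.
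\item For $d=3$ and any $q$, the potential \eqref{eq:V} has finitely many critical points, unless all the masses lie on a line and $q$ is invariant under the rotations about that line.
\end{itemize}
Our bounds are exponential in $n$, and we do not expect them to be sharp.

The proof has two steps. In the first we follow a hypothetical curve of equilibria into the complex domain, and show that the function $S=\sum_i m_i|x-a_i|^{-3}$ has no poles on its compactification. The study of complex curves of equilibria is a standard strategy \cite{HM,AK}, which is also the one of \cite{EPS}. Proving that a multiplier is holomorphic, and hence constant, is the main step in the work of Liu and Liu on Dziobek configurations \cite{LL}. We claim no novelty for this strategy, nor for the case $q=0$.

When $q$ is anisotropic, knowing that $S$ is constant does not finish the proof, because the remaining equations are those of a non-convex problem. The second step deals with this. The behavior of the curve at infinity forces $A-S\,\mathrm{Id}$ to have at most one negative eigenvalue. We then eliminate $x$ by linear algebra, in the manner of Gale duality for polynomial systems \cite{BS}. The resulting system reduces locally to one variable, and a maximum argument in that variable shows that its positive solutions are isolated. The next example shows that the exception in our statement is needed.

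\begin{example}\label{ex:dumbbell}
Place two unit masses at $(0,0,\pm1)$ and let $q=\frac{\omega^2}{2}(x_1^2+x_2^2)$ with $0<\omega^2<2$. Every point of the circle
$$x_3=0,\qquad 2\,(x_1^2+x_2^2+1)^{-3/2}=\omega^2$$
is an equilibrium. By Corollary~\ref{cor:space}, once we move one mass off the axis of rotation, or add further positive masses that are not all on this axis, only finitely many equilibria remain.
\end{example}

In \S\ref{sec:background} we write the equilibrium equations in polynomial form and recall two facts from algebraic geometry. The two steps of the proof occupy \S\ref{sec:curves} and \S\ref{sec:dual}. In \S\ref{subsec:finite} we deduce the finiteness theorem and the bounds, and in \S\ref{subsec:sharp} we give examples concerning the hypotheses.

\section{Background}\label{sec:background}

\subsection{Equilibria and symmetry spaces}
We treat a general power law, since this requires no extra work. Fix $d\geq2$, $n\geq 1$ and a rational number $\theta=l/k>1/2$, where $k,l$ are positive integers. For $x,y\in\C^d$ we write $x\cdot y=\sum_j x_jy_j$, without conjugation, and we let
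$$\rho_i(x)=(x-a_i)\cdot(x-a_i).$$
An \emph{equilibrium} is a point $x\in\R^d\setminus\{a_1,\dots,a_n\}$ such that
\begin{equation}\label{eq:equilibrium}
\sum_{i=1}^n m_i\,\rho_i(x)^{-\theta}(x-a_i)=Ax+b .
\end{equation}
The critical points of \eqref{eq:V} are obtained for $\theta=3/2$. The logarithmic potential corresponds to $\theta=1$.

Let $\lambda_1\leq\dots\leq\lambda_d$ be the eigenvalues of $A$. Our results hold under the condition
\begin{equation}\label{eq:H}
\lambda_{d-1}\leq\lambda_2. \tag{H}
\end{equation}
This condition is satisfied by every $A$ when $d=2$ or $d=3$, and by every scalar matrix in any dimension.

A \emph{symmetry space} is a linear subspace $N\subset\R^d$, of dimension at least two, which is contained in an eigenspace of $A$ and is orthogonal to $Aa_1+b$ and to all the differences $a_i-a_1$. Given such a space, extend each $g\in O(N)$ by the identity on $N^\perp$. The isometries $x\mapsto a_1+g(x-a_1)$ then fix every mass and preserve $q$. For $d=2$ there is no symmetry space if $n\geq2$. For $d=3$ there is one exactly when the masses lie on a line about which $q$ is rotationally invariant.

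\subsection{The complex variety of equilibria}
We introduce variables $u_1,\dots,u_n$ and put
$$w_i=m_iu_i^{\,l},\qquad S=w_1+\dots+w_n.$$
Let $Y\subset\C^d\times\C^n$ be the set of solutions $(x,u)$ of
\begin{equation}\label{eq:Y}
u_i^{\,k}\rho_i(x)=1\quad(i=1,\dots,n),\qquad \sum_{i=1}^n w_i(x-a_i)=Ax+b .
\end{equation}
Each equilibrium $x$ has a \emph{lift} $(x,u)\in Y$, given by $u_i=\rho_i(x)^{-1/k}>0$. Note that $S>0$ at every lift, and that the projection $Y\to\C^d$ has finite fibers. For each index $j$, the last equation of \eqref{eq:Y} can be written as
\begin{equation}\label{eq:shifted}
S\,(x-a_j)=\sum_{i=1}^n w_i(a_i-a_j)+Ax+b .
\end{equation}

We use the following two classical results.

\begin{proposition}[{\cite[\S6]{Mum}}]\label{prop:join}
Any two distinct points of an irreducible complex algebraic variety lie on an irreducible algebraic curve contained in it.
\end{proposition}

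\begin{proposition}[Multihomogeneous B\'ezout bound, \cite{MS}]\label{prop:bezout}
Consider a square polynomial system whose variables are split into groups of sizes $e_0,\dots,e_n$. Suppose that the $r$-th equation has degree at most $\delta_{r,i}$ in the $i$-th group. Then the number of isolated complex solutions is at most the coefficient of $T_0^{e_0}\cdots T_n^{e_n}$ in $\prod_r(\delta_{r,0}T_0+\dots+\delta_{r,n}T_n)$.
\end{proposition}

\section{Complex curves of equilibria}\label{sec:curves}

Throughout this section $C\subset Y$ is an irreducible algebraic curve, and $X$ is the compact connected Riemann surface obtained by normalizing its projective closure. The functions $x$, $\rho_i$, $w_i$ and $S$ are meromorphic on $X$. Since $Y\to\C^d$ has finite fibers, $x$ is not constant. The order of a vector-valued function at $p\in X$ is the minimum of the orders of its coordinates. By \eqref{eq:Y}, no $\rho_i$ vanishes identically, and
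\begin{equation}\label{eq:orders}
\ord_p w_i=-\theta\,\ord_p\rho_i .
\end{equation}
The individual functions $w_i$ may therefore have poles. We show that these cancel in the sum $S$, treating separately the points where $x$ is finite and the poles of $x$.

\subsection{Finite points}

\begin{lemma}\label{lem:finite}
If $x$ is holomorphic at $p\in X$, then so is $S$.
\end{lemma}
\begin{proof}
We first check that $x(p)$ is none of the points $a_j$. Suppose that $x(p)=a_j$. For $i\neq j$ we have $\rho_i(p)=|a_j-a_i|^2\neq0$, so $w_i$ is holomorphic at $p$. By \eqref{eq:Y}, $w_j(x-a_j)$ is then holomorphic at $p$ as well. On the other hand, if $e=\ord_p(x-a_j)\geq1$, then $\ord_p\rho_j\geq2e$, and \eqref{eq:orders} gives
$$\ord_p\big(w_j(x-a_j)\big)\leq(1-2\theta)e<0 .$$
This is a contradiction.

Let $I=\{i\mid\rho_i(p)=0\}$. For $i\notin I$ the function $w_i$ is holomorphic at $p$, so we may assume that $I\neq\emptyset$. Fix $j\in I$ and let $E\subset\R^d$ be the span of the vectors $a_i-a_j$ with $i\in I$. Let $\pi$ be the orthogonal projection onto $E^\perp$, extended complex-linearly to $\C^d$. Applying $\pi$ to \eqref{eq:shifted} removes the terms indexed by $I$:
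\begin{equation}\label{eq:projected}
S\,\pi(x-a_j)=\sum_{i\notin I}w_i\,\pi(a_i-a_j)+\pi(Ax+b).
\end{equation}
The right-hand side is holomorphic at $p$. Hence it suffices to show that the vector $y=x(p)-a_j$ satisfies $\pi y\neq0$.

Suppose that $\pi y=0$, so that the real and imaginary parts of $y$ lie in $E$. For $i\in I$, the equality $\rho_i(p)=\rho_j(p)$ reads
$$2\,y\cdot(a_i-a_j)=|a_i-a_j|^2 .$$
The right-hand side is real. Thus the imaginary part of $y$ is orthogonal to $E$, and so it is zero. Now $y$ is real and $y\cdot y=\rho_j(p)=0$. This gives $x(p)=a_j$, which we have excluded.
\end{proof}

\subsection{Points at infinity}

\begin{lemma}\label{lem:infinite}
If $x$ has a pole at $p\in X$, then $S$ is holomorphic at $p$. If moreover $S(p)\neq0$, then $S(p)$ is real and there is a two-dimensional subspace $\Pi\subset\R^d$ such that
\beg{equation}\label{eq:plane}
v\cdot Av=S(p)\,|v|^2\qquad\text{for all }v\in\Pi .
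\end{equation}
\end{lemma}
\begin{proof}
In a local coordinate $s$ at $p$, write $x=s^{-e}(\xi+O(s))$ with $e\geq1$ and $\xi\in\C^d\setminus\{0\}$. This time let $I$ be the set of indices $i$ for which $\rho_i$ is holomorphic at $p$. By \eqref{eq:orders}, $w_i$ vanishes at $p$ for $i\notin I$. If $I=\emptyset$, then $S$ is holomorphic with $S(p)=0$, and we are done.

Otherwise fix $j\in I$, and define $E$ and $\pi$ from $I$ and $j$ as in the previous proof. For $i\in I$ the function
$$\rho_i-\rho_j=-2(a_i-a_j)\cdot x+|a_i|^2-|a_j|^2$$
is holomorphic at $p$. Therefore $(a_i-a_j)\cdot\xi=0$ for all $i\in I$, that is, $\pi\xi=\xi$. The coefficient of $s^{-2e}$ in $\rho_j$ also vanishes, so $\xi\cdot\xi=0$.

Equation \eqref{eq:projected} holds for the present choice of $I$. Multiplying it by $s^e$ gives
$$S\,(\xi+O(s))=\pi A\xi+O(s).$$
As $\xi\neq0$, the function $S$ is holomorphic at $p$, and $\pi A\xi=S(p)\xi$. Thus $S(p)$ is an eigenvalue of the real symmetric matrix $\pi A\pi$, and in particular it is real.

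Since $\xi\cdot\xi=0$ and $\xi\neq0$, the real and imaginary parts of $\xi$ are orthogonal and have the same non-zero length. Let $\Pi$ be the plane that they span. Every $v\in\Pi$ satisfies $\pi v=v$ and $\pi Av=S(p)v$. Hence $v\cdot Av=v\cdot\pi Av=S(p)|v|^2$.
\end{proof}

\begin{proposition}\label{prop:constant}
Assume \eqref{eq:H}, and suppose that $C$ contains the lift of an equilibrium. Then $S$ is equal to a constant $\sigma>0$ on $C$, and $A-\sigma\,\mathrm{Id}$ has at most one negative eigenvalue, counted with multiplicity.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:finite} and~\ref{lem:infinite}, $S$ is holomorphic on $X$, and hence constant. Its value $\sigma$ is positive because $C$ contains a lift. The non-constant function $x$ has a pole, so Lemma~\ref{lem:infinite} provides a plane on which $v\cdot Av=\sigma|v|^2$. The Courant--Fischer formula and \eqref{eq:H} give
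\[
\sigma\leq\max_{\dim\Pi=2}\ \min_{v\in\Pi,\,|v|=1}v\cdot Av=\lambda_{d-1}\leq\lambda_2.\qedhere
\]
\end{proof}

\section{The dual system}\label{sec:dual}

We now study the equilibrium equations for a fixed value of $S$. Let $\sigma>0$ and $B=A-\sigma\,\mathrm{Id}$. In this section we assume that $B$ has at most one negative eigenvalue.

\subsection{Elimination of the position}
At a point of $Y$ with $S=\sigma$, and with $t=x\cdot x$, we have
\begin{equation}\label{eq:linear}
\sum_{i=1}^n w_i=\sigma,\qquad Bx+b+\sum_{i=1}^n w_ia_i=0,\qquad \rho_i=t-2a_i\cdot x+|a_i|^2\quad(i=1,\dots,n).
\end{equation}
We drop the relation $t=x\cdot x$ and regard \eqref{eq:linear} as a real linear system in the unknowns $(w,\rho,x,t)$. Let $\cL\subset\R^{2n}$ be the projection of its solution set to the coordinates $(w,\rho)$. We assume that this affine subspace is non-empty, as it will be in our application. Its complexification $\cL_\C$ is the projection of the complex solution set of \eqref{eq:linear}. Define
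$$\cW=\big\{u\in(\C^*)^n\ \big|\ (w(u),\rho(u))\in\cL_\C\big\},\qquad w_i(u)=m_iu_i^{\,l},\quad \rho_i(u)=u_i^{-k},$$
and let $\cW_+=\cW\cap\R^n_{>0}$. By construction,
\begin{equation}\label{eq:inclusion}
(x,u)\in Y\ \text{ and }\ S=\sigma\qquad\Longrightarrow\qquad u\in\cW .
\end{equation}

Let $\cL_0$ be the space of directions of $\cL$. The assumption on $B$ enters through the next lemma.

\begin{lemma}\label{lem:form}
There are a real quadratic form $Q$ and a real linear form $\tau$ on $\R^n$ such that:
\begin{enumerate}[(i)]
\item $\sum_i\dot w_i\dot\rho_i=Q(\dot w)$ for all $(\dot w,\dot\rho)\in\cL_0$;
\item $Q\geq0$ on the kernel of $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M\dot w=\sum_i\dot w_ia_i$. Let $B^+$ be the pseudo-inverse of $B$, obtained by inverting its non-zero eigenvalues. If $(\dot w,\dot\rho)\in\cL_0$, then there exist $\dot x\in\R^d$ and $\dot t\in\R$ with
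$$\sum_i\dot w_i=0,\qquad B\dot x=-M\dot w,\qquad \dot\rho_i=\dot t-2a_i\cdot\dot x .$$
Using $BB^+B=B$, we find
$$\sum_i\dot w_i\dot\rho_i=-2\,(M\dot w)\cdot\dot x=2\,\dot x\cdot B\dot x=2\,(M\dot w)\cdot B^+(M\dot w).$$
The last expression defines $Q$, and (i) follows.

Let $v$ be an eigenvector of $B$ for its smallest eigenvalue, and put $\tau(\dot w)=v\cdot M\dot w$. The remaining eigenvalues of $B$ are non-negative, so $B^+$ is positive semidefinite on $v^\perp$. This gives (ii).
\end{proof}

\subsection{Positive solutions}
Since the masses are positive, $w_i$ is increasing and $\rho_i$ is decreasing as functions of $u_i>0$. We use this in both of the following proofs.

\begin{lemma}\label{lem:compact}
The set $\cW_+$ is compact.
\end{lemma}
\begin{proof}
The set $\cW_+$ is closed in $\R^n_{>0}$. On it we have $0<w_i\leq\sigma$, so each $u_i$ is bounded above. It remains to bound $u_i$ away from zero. We may assume that there is a point $u^*\in\cW_+$. For every $u\in\cW_+$, Lemma~\ref{lem:form}(i) gives
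$$\sum_{i=1}^n\big(w_i(u)-w_i(u^*)\big)\big(\rho_i(u)-\rho_i(u^*)\big)=Q\big(w(u)-w(u^*)\big).$$
The right-hand side is bounded on $\cW_+$, and each summand on the left is non-positive. Hence each summand is bounded on $\cW_+$. But the $i$-th summand depends only on $u_i$, and it tends to $-\infty$ as $u_i\to0$.
\end{proof}

\begin{proposition}\label{prop:isolated}
Every point of $\cW_+$ is an isolated point of the complex variety $\cW$.
\end{proposition}
\begin{proof}
Let $K$ be the set of points of $\cW_+$ that are not isolated in $\cW$, and suppose that $K\neq\emptyset$. This set is closed in $\cW_+$, so it is compact by Lemma~\ref{lem:compact}. Choose $u^*\in K$ at which the function $T(u)=\tau(w(u))$ attains its maximum over $K$.

Substituting $(w(u),\rho(u))$ into real affine equations for $\cL$, we obtain real Laurent polynomials $F_1,\dots,F_r$ that define $\cW$. Suppose that $\dot u\in\R^n\setminus\{0\}$ is annihilated by the differentials of all the $F_j$ at $u^*$. Then the derivative $(\dot w,\dot\rho)$ of $(w(u),\rho(u))$ in the direction $\dot u$ lies in $\cL_0$, and
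$$Q(\dot w)=\sum_{i=1}^n\dot w_i\dot\rho_i=-kl\sum_{i=1}^n m_i(u_i^*)^{l-k-2}\,\dot u_i^{\,2}<0 .$$
By Lemma~\ref{lem:form}(ii) we get $dT(\dot u)=\tau(\dot w)\neq0$. Therefore the differentials $dF_1,\dots,dF_r,dT$ have rank $n$ at $u^*$. The differentials $dF_j$ alone have rank less than $n$, because $u^*$ is not isolated in $\cW$. After renumbering, it follows that
$$(F_1,\dots,F_{n-1},T)$$
is a system of holomorphic coordinates near $u^*$.

For small $s\in\C$, let $\gamma(s)$ be the point with coordinates $(0,\dots,0,T(u^*)+s)$. The coordinate functions have real coefficients, so $\gamma(s)$ is real when $s$ is real. Near $u^*$, the variety $\cW$ consists of the points $\gamma(s)$ such that
$$F_j(\gamma(s))=0,\qquad j=n,\dots,r .$$
These are holomorphic equations in one variable, and their common zeros accumulate at $s=0$. They therefore hold for all small $s$. Consequently, for small $s>0$ the point $\gamma(s)$ is a positive, non-isolated point of $\cW$ with $T(\gamma(s))>T(u^*)$. This contradicts the choice of $u^*$.
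\end{proof}

\section{The set of equilibria}\label{sec:main}

\subsection{Finiteness and number of equilibria}\label{subsec:finite}
Propositions~\ref{prop:constant} and~\ref{prop:isolated} combine to give our main result.

\begin{theorem}\label{thm:main}
Let $m_1,\dots,m_n>0$, let $\theta=l/k>1/2$, and assume \eqref{eq:H}, which is automatic for $d=2,3$.
\begin{enumerate}[(i)]
\item The set of equilibria has finitely many connected components. Each of them is a point, or a round sphere that is an orbit of $O(N)$ for a symmetry space $N$.
\item If there is no symmetry space, then the lift of every equilibrium is an isolated point of $Y$, and the number of equilibria is at most
\begin{equation}\label{eq:bound}
\sum_{j=0}^{\min(d,n)}\binom{d}{j}\frac{n!}{(n-j)!}\,(2l)^j\,k^{\,n-j}.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
After a translation, which replaces $b$ by $Aa_1+b$, we may assume that $a_1=0$. Let $x^*$ be an equilibrium with lift $(x^*,u^*)$. Let $\sigma>0$ be the value of $S$ at this lift, and put $B=A-\sigma\,\mathrm{Id}$.

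We claim that $u=u^*$ on every irreducible component of $Y$ through $(x^*,u^*)$. By Proposition~\ref{prop:join}, it is enough to prove this on each irreducible curve $C\subset Y$ through $(x^*,u^*)$. For such a curve, Proposition~\ref{prop:constant} shows that $S=\sigma$ on $C$ and that the results of \S\ref{sec:dual} apply to $\sigma$. By \eqref{eq:inclusion} we have $u(C)\subset\cW$. The set $u(C)$ is connected and contains $u^*$, which is isolated in $\cW$ by Proposition~\ref{prop:isolated}. This proves the claim.

Thus, near $(x^*,u^*)$, the variety $Y$ agrees with $\Phi\times\{u^*\}$, where
$$\Phi=\{x\in\C^d\mid(x,u^*)\in Y\}.$$
By \eqref{eq:Y}, a point $x$ lies in $\Phi$ if and only if
$$B(x-x^*)=0,\qquad a_i\cdot(x-x^*)=0\ \text{ for all }i,\qquad x\cdot x=x^*\cdot x^* .$$
Let $N=\{v\in\R^d\mid Bv=0,\ a_i\cdot v=0\text{ for all }i\}$, and write $x^*=c+v^*$ with $c\in N^\perp$ and $v^*\in N$. Then
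\begin{equation}\label{eq:fiber}
\Phi=\{c+v\mid v\in N\otimes\C,\ v\cdot v=|v^*|^2\}.
\end{equation}

If $\dim N\leq1$, then $\Phi$ has at most two points, and $(x^*,u^*)$ is isolated in $Y$.

Suppose that $\dim N\geq2$. The vector $b=-Bx^*-\sum_i w_i(u^*)a_i$ is orthogonal to $N$, so $N$ is a symmetry space. The real points of $\Phi$ form the $O(N)$-orbit of $x^*$, which is a point or a sphere of positive dimension. They are all equilibria, and their lifts have the same coordinate $u^*$. Applying the claim at each of them shows that this orbit is open in the set of equilibria. It is also compact and connected, so it is a connected component. The set of equilibria is semialgebraic, and hence has finitely many components. This proves (i).

If there is no symmetry space, then only the case $\dim N\leq1$ occurs, and all lifts are isolated in $Y$. We apply Proposition~\ref{prop:bezout} to \eqref{eq:Y}, with one group for $x$ and one group for each $u_i$. The number of equilibria is at most the coefficient of $T_0^dT_1\cdots T_n$ in
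$$(T_0+lT_1+\dots+lT_n)^d\prod_{i=1}^n(2T_0+kT_i).$$
There are $\binom dj\frac{n!}{(n-j)!}$ ways to take $j$ distinct variables among $T_1,\dots,T_n$ from the first $d$ factors, and $T_0$ from the other $d-j$ of them. Each way contributes $(2l)^jk^{n-j}$. This gives \eqref{eq:bound}.
\end{proof}

For the Newtonian law we have $k=2$ and $l=3$, and we obtain the statements of the introduction.

\begin{corollary}\label{cor:planar}
Let $n\geq2$. For all positive masses, all distinct positions in $\R^2$ and every quadratic potential $q$, the function \eqref{eq:V} has at most
$$2^n(9n^2-3n+1)$$
critical points. In particular, this bounds the number of libration points of the planar restricted $(n+1)$-body problem.
\end{corollary}

\begin{corollary}\label{cor:space}
Let $d=3$. Unless all the masses lie on a line about which $q$ is rotationally invariant, the function \eqref{eq:V} has at most
$$2^n(27n^3-54n^2+36n+1)$$
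critical points. This applies whenever the masses are not collinear, and whenever $A$ has three distinct eigenvalues. It also applies to $q=\frac{\omega^2}{2}(x_1^2+x_2^2)$ with $\omega\neq0$, provided that some mass is off the axis of rotation.
\end{corollary}

\begin{remark}
The primaries in Corollary~\ref{cor:planar} need not form a central configuration. Degenerate equilibria are included in both counts.
\end{remark}

\subsection{Necessity of the hypotheses}\label{subsec:sharp}
We close with two examples. The first, which is well known for $q=0$, concerns the signs of the masses.

\begin{example}
Place masses $+1$ at $(\pm1,0,0)$ and $-1$ at $(0,\pm1,0)$, and let $q=\frac{\omega^2}{2}(x_1^2+x_2^2)$. There is no symmetry space, but every point of the $x_3$-axis satisfies \eqref{eq:equilibrium}.
\end{example}

The second example shows that \eqref{eq:H} cannot be omitted from Theorem~\ref{thm:main}, already in the first dimension in which it is a restriction.

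\begin{example}\label{ex:four}
Let $d=4$, $\theta=1$, $b=0$ and $A=\diag(16,16,28,20)$. Take four masses equal to $21$ at
$$a_{1,2}=(\pm1,0,1,0),\qquad a_{3,4}=(0,\pm1,-1,0).$$
Their differences span a three-dimensional space, so there is no symmetry space. For small real $s$, consider
$$x(s)=\Big(\sqrt{1-5s+s^2},\ \sqrt{1+5s+s^2},\ s,\ \sqrt{1-3s^2}\Big).$$
Then $|x|^2=3$, $\rho_{1,2}=5-2s\mp2x_1$ and $\rho_{3,4}=5+2s\mp2x_2$. It follows that $\rho_1\rho_2=\rho_3\rho_4=21$, so that $(w_1,w_2,w_3,w_4)=(\rho_2,\rho_1,\rho_4,\rho_3)$. Hence $S=20$ and
$$\sum_{i=1}^4 w_i(x-a_i)=20x-(4x_1,4x_2,-8x_3,0)=Ax .$$
Thus $x(s)$ is a curve of equilibria, and the distances to the masses vary along it. As predicted by \S\ref{sec:curves}, $S$ is constant on this curve. However, $A-20\,\mathrm{Id}$ has two negative eigenvalues, so Proposition~\ref{prop:isolated} does not apply.
\end{example}

\begin{remark}
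Example~\ref{ex:four} uses the logarithmic law. We do not know whether a similar example exists for $\theta=3/2$ in some dimension $d\geq4$. Our proof also does not cover irrational $\theta$, for which $Y$ is not algebraic.
\end{remark}

\end{document}
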